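# Optimal feedback in McKean–Vlasov control with killing: a proof by change of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Jettkant proved that a McKean–Vlasov control problem with killing and common noise has an optimal semiclosed-loop control that does not depend on the cumulative killing intensity. Their proof uses backward SPDEs and a stochastic maximum principle. Later arguments use the superposition and mimicking theory of stochastic Fokker–Planck equations. We give a short, self-contained proof that uses no partial differential equation and quotes no mimicking theorem. An equivalent change of measure turns any controlled process into a feedback-controlled one, with the same conditional distribution of survivors and no larger cost. The original restrictions on the initial condition are not needed.

## 1. The theorem

### 1.1 The control problem

Let $G\subset\mathbb R^k$ be nonempty, compact and convex. Let $\mathcal M$ be the set of subprobability measures $v$ on $\mathbb R$ with $M_2(v)^2=\int x^2\,dv<\infty$. As in [1], $v_n\to v$ in $\mathcal M$ when $\int\varphi\,dv_n\to\int\varphi\,dv$ for every continuous $\varphi$ of at most quadratic growth (this is the topology of the metric $d_2$ there). We also use
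$$d_1(v,v')=\sup\Big\{\int\varphi\,d(v-v') : \varphi\text{ is 1-Lipschitz},\ |\varphi(0)|\le1\Big\}.$$

The data are Borel functions $b(t,x,v,a)$, $f(t,x,v,a)$, $\sigma(t,x)$, $\lambda(t,x)$, $\sigma_0(t)$, $\psi(v)$ of $(t,x,v,a)\in[0,T]\times\mathbb R\times\mathcal M\times G$. We assume:

- **(A1)** Uniformly in the other variables, $b$ is Lipschitz in $(x,v)$ for the metric $d_1$, and $\sigma,\lambda$ are Lipschitz in $x$. The functions $f(t,\cdot)$ and $\psi$ are continuous.
- **(A2)** The functions $\sigma$, $1/\sigma$, $\sigma_0$ are bounded, and
$$0\le\lambda\le C(1+|x|),\qquad |b|\le C(1+|x|+M_2(v)),\qquad |f|+|\psi|\le C(1+x^2+M_2(v)^2).$$
- **(A3)** In the variable $a$, the function $b$ is affine and $f$ is convex.

These conditions follow from Assumptions 2.4 and 2.6 of [1]. We also fix square-integrable laws for the initial position $\xi$ and the initial intensity $\zeta\ge0$.

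All σ-fields are augmented by null sets. A *weak setup* $\mathbb S$ is a complete probability space $(\Omega,\mathcal F,P)$ with filtrations $\mathbb F\subset\mathbb G$ and random elements $\xi,\zeta,B,W$ satisfying the following, where $\mathcal H_t=\mathcal G_t\vee\mathcal F_T$.

- **(S1)** $W$ is an $\mathbb F$-Brownian motion. The variables $\xi,\zeta$ are $\mathcal G_0$-measurable with the given laws, and $\xi,\zeta,\mathcal F_T$ are independent.
- **(S2)** $B$ is a $\mathbb G$-adapted $\mathbb H$-Brownian motion.
- **(S3)** $E[U\mid\mathcal F_T]=E[U\mid\mathcal F_t]$ for every integrable $\mathcal G_t$-measurable $U$.

This is equivalent to [1, Definition 2.5]. That definition asks, besides (S1), that $B,W$ be $\mathbb G$-Brownian motions, that $B$ be independent of $(\xi,\zeta,\mathcal F_T)$, and that (S3) hold on $\mathcal G_t\vee\sigma(B)$. Both definitions give
$$P(A\cap A'\mid\mathcal F_T)=P(A')\,P(A\mid\mathcal F_t),\qquad A\in\mathcal G_t,\quad A'\in\sigma(B_u-B_t:u\ge t),$$
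and this identity yields the conditions on $B$ in each. Moreover, (S3) makes $\mathcal G_t$ and $\mathcal F_T$ conditionally independent given $\mathcal F_t$, so $W$ is a $\mathbb G$-Brownian motion.

A *control* is a $\mathbb G$-progressive $G$-valued process $\gamma$. Put $I_t=\int_0^t\sigma_0(s)\,dW_s$. The state equation is
$$
\begin{aligned}
X_t&=\xi+\int_0^t b(s,X_s,\nu_s,\gamma_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s+I_t,\\
\Lambda_t&=\zeta+\int_0^t\lambda(s,X_s)\,ds,\qquad \nu_t=E\big[e^{-\Lambda_t}\delta_{X_t}\mid\mathcal F_T\big].
\end{aligned}\tag{1}
$$
It is well posed by Lemma 3. The cost and the values are
$$J_{\mathbb S}(\gamma)=E\Big[\int_0^Te^{-\Lambda_t}f(t,X_t,\nu_t,\gamma_t)\,dt+\psi(\nu_T)\Big],\qquad V_{\mathbb S}=\inf_\gamma J_{\mathbb S}(\gamma),\qquad V_*=\inf_{\mathbb S}V_{\mathbb S}.$$
A *feedback* is a map $g:[0,T]\times\Omega\times\mathbb R\to G$ that is measurable for $\mathrm{Prog}(\mathbb F)\otimes\mathcal B(\mathbb R)$. It does not take the intensity as an argument.

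### 1.2 Results

**Theorem 1.** *Under (A1)–(A3) there are a weak setup $\mathbb S$, a control $\gamma$ and a feedback $g$ such that $\gamma_t=g_t(X_t)$ and $J_{\mathbb S}(\gamma)=V_{\mathbb S}=V_*$.*

In [1], "optimal" means $J_{\mathbb S}(\gamma)=V_{\mathbb S}$. Theorem 1 therefore contains the central result of that paper, [1, Theorem 2.17], which also assumes that $\xi$ has a density in $L^2(\mathbb R)$ and that $\zeta=0$. The separate fact that $V_{\mathbb S}$ is the same for all setups, quoted in [1] from [3], is not used here.

The main step is the following.

**Theorem 2.** *Let $\gamma$ be any control on any weak setup $\mathbb S$, with state $(X,\Lambda,\nu)$. There are a feedback $g$, a probability $Q\sim P$ equal to $P$ on $\mathcal H_0$, and a process $B^Q$ such that:*

1. *replacing $(P,B)$ by $(Q,B^Q)$ gives a weak setup $\mathbb S'$;*
2. *on $\mathbb S'$, the same triple $(X,\Lambda,\nu)$ solves (1) with control $\hat\gamma_t=g_t(X_t)$;*
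3. *$J_{\mathbb S'}(\hat\gamma)\le J_{\mathbb S}(\gamma)$.*

### 1.3 Previous proofs and what is new

The proof in [1] imports an optimal weak control from [3]. It then develops Itô formulas and backward SPDEs with càdlàg Hilbert-space noise, derives a maximum principle, and separates variables in the adjoint equation. Finally it removes regularity assumptions by approximation. We bypass these tools, which have independent interest, and do not reprove them.

The simplest previous argument we know is also due to Hambly and Jettkant, in [2, Theorem A.2] and the revised version of [3]. They choose a feedback independent of the intensity by measurable selection. They then apply a variant of the mimicking theorem of Lacker, Shkolnikov and Zhang [4]. (In [3] this gives the more specific form $g(t,X_t,\nu_t)$, which neither [1, Theorem 2.17] nor this paper claims.) That argument is short once the superposition theory of [4] is granted, but the theory itself needs approximation schemes, stable convergence and an existence theorem for SDEs with random coefficients. Without common noise, related results are proved by PDE analysis in [5], and for hard killing by the Brunick–Shreve mimicking theorem in [6].

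What is new here is the direct proof of Theorem 2. It replaces the superposition theory by Girsanov's theorem, Itô's representation theorem and one orthogonality relation. The sample space, filtrations and state process do not change. The data are neither smoothed nor truncated. We also prove existence of a minimiser directly, so no result of [1–6] is used.

The individual ideas have precedents. Averaging the control given the position is Gyöngy's projection [7], adapted to killing in [2, 3, 6]. Changing the drift by Girsanov's theorem, and following the value martingale of one control under another, go back to Beneš [8] and Davis–Varaiya [9]. Markovian drifts with prescribed marginals are studied through changes of measure in [10]. Step 3 below is an elementary instance of the principle that martingale additive functionals have Markovian integrands [11]. Section 4 follows the classical compactness method [12, 13], without relaxed controls.

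## 2. Two preliminary lemmas

Write $\|y\|=\sup_{t\le T}|y_t|$. The constant $C$ may change from line to line.

**Lemma 3.** *For every control, (1) has a unique continuous $\mathbb G$-adapted solution with $E\|X\|^2<\infty$. The process $\nu$ is continuous and $\mathbb F$-adapted, and $\sup_tM_2(\nu_t)\le C(1+\|I\|)$, with $C$ independent of the setup and the control.*

*Proof.* Given a continuous adapted $X$ with $E\|X\|^2<\infty$, define $\Lambda$ and $\nu$ by the second line of (1), using a regular conditional law of $(X,\Lambda)$. Then $\nu$ is continuous, and it is $\mathbb F$-adapted by (S3). Let $\Phi X$ be the right side of the first line of (1), and put $q_t(X)=E[\sup_{s\le t}X_s^2\mid\mathcal F_T]$.

Clearly $M_2(\nu_t)^2\le q_t(X)$. For a second process $X'$ and a test function $\varphi$ in the definition of $d_1$,
$$|e^{-\Lambda_t}\varphi(X_t)-e^{-\Lambda'_t}\varphi(X'_t)|\le|X_t-X'_t|+(1+|X_t|)\,|\Lambda_t-\Lambda'_t|.$$
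Hence $d_1(\nu_t,\nu_t')^2\le C(1+q_T(X))\,q_t(X-X')$. By (S2), Doob's inequality applies conditionally on $\mathcal F_T$, so
$$q_t(\Phi X)\le C(1+\|I\|^2)+C\int_0^tq_s(X)\,ds,$$
$$q_t(\Phi X-\Phi X')\le C(1+q_T(X))\int_0^tq_s(X-X')\,ds.$$
The first estimate gives $q_T\le C(1+\|I\|^2)$ for every solution and for all Picard iterates started from $0$. The second then gives convergence of the iterates and uniqueness. ∎

Say that a continuous $\mathbb G$-adapted process $X$ *has drift* $c$ if
$$X_t=\xi+\int_0^tc_s\,ds+N_t+I_t,\qquad N_t=\int_0^t\sigma(s,X_s)\,dB_s.$$
Call a $\mathbb G$-progressive process $c$ *tame* if $|c_t|\le L(1+\|I\|+|X_t|)$ for some constant $L$. By Lemma 3, the drift in (1) is tame. If $X$ has a tame drift, then Gronwall's lemma and the Burkholder–Davis–Gundy inequality give
$$\|X\|\le C_L(1+|\xi|+\|I\|+\|N\|),\qquad E\|N\|^4\le C,\qquad E|N_t-N_s|^4\le C|t-s|^2.\tag{2}$$

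**Lemma 4 (change of drift).** *Let $X$ have drift $c$, and let $c,c'$ be tame. Put*
$$\theta_t=\frac{c'_t-c_t}{\sigma(t,X_t)},\qquad Z=\mathcal E\Big(\int_0^\cdot\theta\,dB\Big),\qquad dP'=Z_T\,dP,\qquad B'=B-\int_0^\cdot\theta\,dt.$$
*Then $P'$ is a probability, $P'\sim P$, and $P'=P$ on $\mathcal H_0$. Replacing $(P,B)$ by $(P',B')$ gives a weak setup on which $X$ has drift $c'$.*

*Proof.* Suppose first that $EZ_T=1$. Then $Z$ is a positive $\mathbb G$-adapted $\mathbb H$-martingale with $Z_0=1$. So $P'=P$ on $\mathcal H_0$, which preserves (S1). Girsanov's theorem in $\mathbb H$ gives (S2) and the new drift. If $U$ is bounded and $\mathcal G_t$-measurable, then $E'[U\mid\mathcal F_T]=E[Z_tU\mid\mathcal F_T]$ is $\mathcal F_t$-measurable. This gives (S3).

To prove $EZ_T=1$, let $\tau_n=T\wedge\inf\{t:\int_0^t\theta^2ds\ge n\}$. By Novikov's criterion, the first paragraph applies to $dP_n=Z_{\tau_n}dP$. Under $P_n$ the drift of $X$ is $c'$ before $\tau_n$ and $c$ afterwards, so it is tame uniformly in $n$. By (2), $E_{P_n}\int_0^T\theta^2dt\le C$. Therefore $EZ_T\ge P_n(\tau_n=T)\ge1-C/n$. ∎

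## 3. Proof of Theorem 2

We use two textbook facts.

- **Lebesgue differentiation.** If $U$ is a jointly measurable process with $E\int_0^T|U_s|^2ds<\infty$, then for almost every $s$ we have $\varepsilon^{-1}\int_s^{s+\varepsilon}U_u\,du\to U_s$ in $L^2$ as $\varepsilon\downarrow0$.
- **Itô representation** [14, Ch. III, §4]. In the filtration generated by a Brownian motion and an independent initial σ-field, every martingale is its initial value plus a stochastic integral against that Brownian motion.

Throughout, $\nu$ is the given process, computed under $P$. Write
$$\mathcal X_s=\sigma(X_s)\vee\mathcal F_T.$$

**Step 1. Average the control over the survivors.** Equip $[0,T]\times\Omega$ with the finite measure $\pi=e^{-\Lambda_t}dt\,dP$. Let $\hat\gamma$ be the $\pi$-conditional expectation of $\gamma$ given the map
$$(t,\omega)\longmapsto(t,\omega,X_t(\omega)),$$
whose target carries $\mathrm{Prog}(\mathbb F)\otimes\mathcal B(\mathbb R)$. Since $G$ is closed and convex, we may take $\hat\gamma_t=g_t(X_t)$ for a feedback $g$. The triple $(t,X_t,\nu_t)$ is a measurable function of the conditioning map. Thus Jensen's inequality gives
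$$E_P\int_0^Te^{-\Lambda_t}f(t,X_t,\nu_t,\hat\gamma_t)\,dt\le E_P\int_0^Te^{-\Lambda_t}f(t,X_t,\nu_t,\gamma_t)\,dt.\tag{3}$$

Put
$$\hat b_s=b(s,X_s,\nu_s,\hat\gamma_s),\qquad \Delta_s=\frac{b(s,X_s,\nu_s,\gamma_s)-\hat b_s}{\sigma(s,X_s)}.$$
Both processes are tame, so $E_P\int_0^T\Delta_s^2\,ds<\infty$. We claim that
$$E_P\big[e^{-\Lambda_s}\Delta_s\mid\mathcal X_s\big]=0\quad\text{for almost every }s.\tag{4}$$

Fix a rational $r$ and set $\rho_s=e^{-\Lambda_s}(\gamma_s-\hat\gamma_s)\mathbf 1_{\{X_s\le r\}}$. For a bounded $\mathcal F_T$-measurable $\eta$, let $\eta_s$ be the left-continuous version of $E_P[\eta\mid\mathcal F_{s-}]$. It is $\mathbb F$-progressive, and it equals $E_P[\eta\mid\mathcal F_s]$ a.s. for all but countably many $s$. By (S3) and the definition of $\hat\gamma$,
$$E_P\Big[\eta\int_s^{s+\varepsilon}\rho_u\,du\Big]=E_P\int_s^{s+\varepsilon}\eta_u\rho_u\,du=0.$$
Lebesgue differentiation gives $E_P[\rho_s\mid\mathcal F_T]=0$ for almost every $s$, simultaneously for all rational $r$. Hence $E_P[e^{-\Lambda_s}(\gamma_s-\hat\gamma_s)\mid\mathcal X_s]=0$. By (A3), $\Delta_s$ is a linear function of $\gamma_s-\hat\gamma_s$ with $\mathcal X_s$-measurable coefficients. This proves (4).

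**Step 2. Change the measure.** Apply Lemma 4 twice. First pass to $(R,B^R)$, under which $X$ has drift $0$. Then pass to $(Q,B^Q)$, under which $X$ has drift $\hat b$. This gives the weak setup $\mathbb S'$, with $Q=P$ on $\mathcal H_0$. With $\beta_s=\hat b_s/\sigma(s,X_s)$ and $D=\mathcal E(\int_0^\cdot\beta\,dB^R)$, we have
$$dQ=D_T\,dR,\qquad B^Q=B^R-\int_0^\cdot\beta\,ds=B+\int_0^\cdot\Delta\,ds.\tag{5}$$

For $s\le t$ define
$$\mathcal K_t=\mathcal H_0\vee\sigma(B^R_u:u\le t),\qquad \mathcal X_{s,t}=\mathcal X_s\vee\sigma(B^R_u-B^R_s:s\le u\le t).$$
The process $X$ solves the Lipschitz equation
$$X_t=X_s+I_t-I_s+\int_s^t\sigma(u,X_u)\,dB^R_u,$$
whose input $X_s+I_\cdot-I_s$ is $\mathcal X_s$-measurable. By Picard iteration, $X_t$ is $\mathcal X_{s,t}$-measurable. The same then holds for $\Lambda_t-\Lambda_s$. Because $g$ is a feedback, it also holds for $D_t/D_s$ and $B^Q_t-B^Q_s$. Taking $s=0$ shows that $X,\Lambda,D,B^Q$ are $\mathbb K$-adapted.

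This yields the Markov property that we need:
$$E_Q[\Xi\mid\mathcal K_s]\ \text{ is }\mathcal X_s\text{-measurable for every }\Xi\in L^1(\mathcal X_{s,t},Q).\tag{6}$$
Indeed, by Bayes' rule it equals $E_R[\Xi D_t/D_s\mid\mathcal K_s]$. The variable $\Xi D_t/D_s$ is $\mathcal X_{s,t}$-measurable, and under $R$ the increments of $B^R$ after time $s$ are independent of $\mathcal K_s\supset\mathcal X_s$.

**Step 3. The martingale integrand factorises.** Fix $t$ and an $\mathcal X_t$-measurable $U$ with $|U|\le1$. Put
$$F=e^{-\Lambda_t}U,\qquad M_s=E_Q[F\mid\mathcal K_s]\quad(s\le t).$$
Then $|M|\le1$ and $M_t=F$. The product $MD$ is an $(R,\mathbb K)$-martingale, so Itô representation gives $d(MD)=\kappa\,dB^R$ for some $\kappa$. By Itô's formula,
$$dM=H\,dB^Q,\qquad H=\kappa/D-\beta M.$$
Since $|M|\le1$, we have $E_Q\int_0^tH_s^2\,ds\le1$. We claim that
$$e^{\Lambda_s}H_s\ \text{ is }\mathcal X_s\text{-measurable for almost every }s\le t.\tag{7}$$

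For $s+\varepsilon\le t$, the Itô isometry gives
$$e^{\Lambda_s}E_Q\Big[\int_s^{s+\varepsilon}H_u\,du\;\Big|\;\mathcal K_s\Big]=E_Q\Big[e^{-(\Lambda_t-\Lambda_s)}\,U\,(B^Q_{s+\varepsilon}-B^Q_s)\;\Big|\;\mathcal K_s\Big].$$
The right side is $\mathcal X_s$-measurable by (6). Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. By Lebesgue differentiation, for almost every $s$ the left side tends in probability to $e^{\Lambda_s}H_s$. This proves (7).

**Step 4. Evaluate the same process under $P$.** By (5),
$$dM=H\,dB+H\Delta\,ds.$$
We first check integrability. Apply Itô's formula to $M^2$ up to $\tau_n=t\wedge\inf\{s:\int_0^sH^2du\ge n\}$. Since $|M|\le1$,
$$1\ge E_P\int_0^{\tau_n}(H^2+2MH\Delta)\,ds\ge\tfrac12E_P\int_0^{\tau_n}H^2\,ds-2E_P\int_0^T\Delta^2\,ds.$$
Thus $E_P\int_0^tH^2ds<\infty$, and we may take expectations. By (7) and (4),
$$E_PF-E_PM_0=\int_0^tE_P\big[(e^{\Lambda_s}H_s)(e^{-\Lambda_s}\Delta_s)\big]\,ds=0.$$
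Since $P=Q$ on $\mathcal K_0=\mathcal H_0$, we also have $E_PM_0=E_QM_0=E_QF$. We have proved
$$E_P[e^{-\Lambda_t}U]=E_Q[e^{-\Lambda_t}U]\quad\text{for all }t\text{ and all bounded }\mathcal X_t\text{-measurable }U.\tag{8}$$

**Step 5. Conclusion.** Take $U=\eta\,\varphi(X_t)$ in (8), with $\varphi$ bounded and Borel and $\eta$ bounded and $\mathcal F_T$-measurable. Since $P=Q$ on $\mathcal F_T$, this gives
$$E_Q\big[e^{-\Lambda_t}\delta_{X_t}\mid\mathcal F_T\big]=\nu_t.$$
On $\mathbb S'$ the process $X$ has drift $\hat b$, and it is square-integrable by (2). So $(X,\Lambda,\nu)$ is the solution of (1) on $\mathbb S'$ with control $\hat\gamma$.

By dominated convergence, (8) also holds for $U=f(t,X_t,\nu_t,\hat\gamma_t)$. Hence the running cost on $\mathbb S'$ is the left side of (3). The terminal cost is unchanged because $\nu_T$ is $\mathcal F_T$-measurable. Therefore $J_{\mathbb S'}(\hat\gamma)\le J_{\mathbb S}(\gamma)$. ∎

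## 4. Proof of Theorem 1

It suffices to find a setup and a control, of any form, with cost $V_*$. Theorem 2 then gives a feedback control with
$$V_*\le V_{\mathbb S'}\le J_{\mathbb S'}(\hat\gamma)\le V_*.$$
By Lemma 3 and (2), $V_*$ is finite. Take setups $\mathbb S^n$ and controls $\gamma^n$ whose costs tend to $V_*$.

**Step 1. Tightness.** Put $A^n_t=\int_0^t\gamma^n_s\,ds$ and
$$Y^n=(X^n,\Lambda^n,A^n,N^n),\qquad \mu^n=\mathrm{Law}(Y^n\mid\mathcal F^n_T).$$
Here $Y^n$ takes values in $\mathcal C=C([0,T];\mathbb R\times[0,\infty)\times\mathbb R^k\times\mathbb R)$, and $\mu^n$ in the Wasserstein space $\mathcal P_2(\mathcal C)$.

Let $K^n=1+|\xi^n|+\zeta^n+\|I^n\|+\|N^n\|$. The laws of $\xi^n,\zeta^n,I^n$ do not depend on $n$, so (2) shows that $(K^n)^2$ is uniformly integrable. Also $\|Y^n\|\le CK^n$, and the paths $X^n-N^n-I^n$, $\Lambda^n$, $A^n$ are $CK^n$-Lipschitz. By (2) and Kolmogorov's criterion, $(N^n)$ is tight. Hence $(Y^n)$ is tight, and there are compact sets $\mathcal C_j\subset\mathcal C$ with
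$$\sup_nE\big[(1+\|Y^n\|^2)\mathbf 1_{\{Y^n\notin\mathcal C_j\}}\big]\le4^{-j}.$$
For $r>0$, the set
$$\Big\{m:\int_{\mathcal C\setminus\mathcal C_j}(1+\|y\|^2)\,m(dy)\le r2^{-j}\text{ for all }j\ge1\Big\}$$
is tight and uniformly square-integrable, hence relatively compact in $\mathcal P_2(\mathcal C)$. By Markov's inequality it contains $\mu^n$ with probability at least $1-1/r$.

By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and a common probability space on which
$$(Y^n,W^n,I^n,\mu^n)\to(Y,W,I,\mu)\quad\text{a.s.},\qquad Y=(X,\Lambda,A,N).$$
The law of $(W^n,I^n)$ is fixed, so $W$ is a Brownian motion and $I=\int_0^\cdot\sigma_0\,dW$.

**Step 2. The limit is a weak setup.** Write $y_{\wedge t}$ for a path stopped at $t$, and $\mu_{\wedge t}$ for the image of $\mu$ under stopping. Define
$$\mathcal F_t=\sigma(W_{\wedge t},\mu_{\wedge t}),\qquad \mathcal G_t=\mathcal F_t\vee\sigma(Y_{\wedge t}),\qquad \xi=X_0,\qquad \zeta=\Lambda_0.$$
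The following hold for all bounded continuous $\varphi,\Psi$ and all $s\le t$.

- **(a)** $\xi$ and $\zeta$ have the given laws, and $\xi$, $\zeta$, $(W,\mu)$ are independent.
- **(b)** $W-W_{\wedge t}$ is independent of $(W_{\wedge t},\mu_{\wedge t})$.
- **(c)** $E[\varphi(Y)\Psi(W,\mu)]=E[(\int\varphi\,d\mu)\,\Psi(W,\mu)]$.
- **(d)** $E[(L_t-L_s)\Psi(Y_{\wedge s},W,\mu)]=0$ for $L=N$ and for $L=N^2-\int_0^\cdot\sigma(u,X_u)^2du$.

Indeed, they hold for each $n$ by (S1)–(S3). For (b), note that $\mu^n_{\wedge t}$ is $\mathcal F^n_t$-measurable by (S3). They pass to the limit by continuity, using the fourth-moment bound in (2) for (d).

Now (a) and (b) give (S1). By (c), $\mu=\mathrm{Law}(Y\mid\mathcal F_T)$. Thus the conditional law of $Y_{\wedge t}$ given $\mathcal F_T$ is $\mathcal F_t$-measurable, which gives (S3). By (d), $N$ is a continuous $\mathbb H$-martingale with bracket $\int_0^\cdot\sigma(u,X_u)^2du$. By Lévy's theorem,
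$$B=\int_0^\cdot\sigma(u,X_u)^{-1}dN_u$$
satisfies (S2), and $N=\int_0^\cdot\sigma(u,X_u)\,dB_u$. Call this setup $\mathbb S$.

**Step 3. The equation and the cost.** The difference quotients of $A^n$, and hence of $A$, lie in $G$. So $A=\int_0^\cdot\gamma\,ds$ for a control $\gamma$: take the left derivative of $A$ where it exists, and a fixed point of $G$ elsewhere. Let $\nu_t=E[e^{-\Lambda_t}\delta_{X_t}\mid\mathcal F_T]$, computed from $\mu$.

Fix an outcome at which the convergence in Step 1 holds. The $\gamma^n$ are bounded and $A^n\to A$, so $\gamma^n\to\gamma$ weakly in $L^2(0,T)$. Since $\mu^n\to\mu$ in $\mathcal P_2(\mathcal C)$, we have $\nu^n_t\to\nu_t$ in $\mathcal M$ for every $t$, and $\sup_{n,t}M_2(\nu^n_t)<\infty$.

Let $h^n(s,a)$ be any one of
$$b(s,X^n_s,\nu^n_s,a),\qquad -b(s,X^n_s,\nu^n_s,a),\qquad e^{-\Lambda^n_s}f(s,X^n_s,\nu^n_s,a),$$
and define $h$ in the same way from the limit. Continuity, compactness of $G$ and dominated convergence give
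$$\int_0^T\sup_{a\in G}|h^n(s,a)-h(s,a)|\,ds\to0.$$
The functional $\alpha\mapsto\int_0^th(s,\alpha_s)\,ds$ is convex and norm-continuous on the closed convex set of $G$-valued $L^2$ functions. It is therefore weakly lower semicontinuous, and
$$\int_0^th(s,\gamma_s)\,ds\le\liminf_n\int_0^th^n(s,\gamma^n_s)\,ds.\tag{9}$$

The first two choices of $h^n$ show that the drift integrals in (1) converge. The equation for $\Lambda^n$ passes to the limit because $\lambda$ is Lipschitz. Hence $(X,\Lambda,\nu)$ solves (1) on $\mathbb S$ with control $\gamma$.

Finally, let $\ell^n$ and $\ell$ be the random costs inside the expectations defining $J_{\mathbb S^n}(\gamma^n)$ and $J_{\mathbb S}(\gamma)$. The third choice in (9) and continuity of $\psi$ give $\ell\le\liminf_n\ell^n$ a.s. By (A2) and Lemma 3, $|\ell^n|\le C(K^n)^2$, so $(\ell^n)$ is uniformly integrable. Fatou's lemma yields $J_{\mathbb S}(\gamma)\le V_*$. Thus $V_*$ is attained, and Theorem 1 follows. ∎
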